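# Non-Entangled Subgroups of Identical Particles: Uniqueness, Stability and a Constructive Criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghirardi, Marinatto and Weber proved that $N$ identical fermions contain two non-entangled subgroups exactly when their state is an antisymmetrized product of one-particle orthogonal factors. This criterion does not locate the factors, and it concerns exact factorization only. We remove both limitations, for fermions and for bosons. At any tolerance $\varepsilon\le N^{-c}$, the two-particle reduced operator determines fewer than $3N$ orthogonal one-particle subspaces. Every factorization within distance $\varepsilon$ of the state is reproduced, with the same particle numbers and with error at most $N^c\varepsilon$, by grouping these subspaces. A single nearby state realizes all these factorizations at once. The constant $c$ is absolute, the subgroups may have any size, and the one-particle space may be infinite-dimensional.

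PACS: 03.65.Ud, 03.67.Mn

## 1 Introduction

A part of a quantum system has a complete set of properties of its own when it is not entangled with the rest. For distinguishable particles the candidate parts are given in advance. For identical particles they must be extracted from the state itself.

Ghirardi, Marinatto and Weber [1] showed that a pure fermion state has two non-entangled subgroups iff it is the antisymmetrized product of two states built from orthogonal one-particle subspaces (their Theorem 9.4). The symmetrized product plays the same role for boson subgroups with different properties (their Theorems 10.1 and 10.2). Ichikawa, Sasaki and Tsutsui [2] extended the fermion criterion to any number of subgroups and observed that the subspaces need not be unique. The framework of [3] covers both statistics.

To apply these criteria one must search over all decompositions of the one-particle space. Moreover, physical states satisfy them only approximately. Section 9.3 of [1] discusses this by estimating overlap integrals, for factors that are already known.

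Our main result, Theorem 7.1, treats the case in which the factors are unknown and the factorization is approximate. It reduces the problem to that of fewer than $3N$ distinguishable parties, computed from two-particle data. The error is linear in the tolerance, polynomial in $N$, and independent of the one-particle dimension. No spectral gap and no special form of the factors is assumed.

The paper has three parts. Part I classifies the exact factorizations of a state. Part II constructs the subspaces and proves the main theorem. Part III derives a finite criterion, shows what two-particle data cannot do, and discusses related work.

# Part I: Exactly non-entangled states

## 2 Some mathematical preliminaries

### 2.1 General definitions

Let $\mathcal H$ be a separable one-particle space and let $N\ge2$. States are unit vectors. Upper signs refer to bosons and lower signs to fermions. Projections are orthogonal, and $P^\perp=I-P$. The trace and Hilbert–Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$. The operator $X^{(i)}$ is $X$ acting on particle $i$, and $\hat X=\sum_iX^{(i)}$. For states built from orthogonal subspaces, $\chi\circ\chi'$ denotes the normalized (anti)symmetrized product.

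**Definition 2.1.** Let $P_1,\dots,P_r$ be projections with sum $I$. A state *splits along* them, with *type* $(M_1,\dots,M_r)$, if it equals $\chi_1\circ\dots\circ\chi_r$, where $\chi_j$ is an $M_j$-particle state built from $P_j\mathcal H$. It *splits along $P$* if it splits along $P,P^\perp$.

When all $M_j\ge1$, these are the non-entangled states with one-particle orthogonal factors of [1,2]. We do not treat the second boson class of [1], in which two factors coincide.

Every projection $Q$ gives a Schmidt decomposition $\psi=\sum_\alpha\sqrt{p_\alpha}\,\chi_\alpha\circ\chi'_\alpha$ between the Fock spaces of $Q\mathcal H$ and $Q^\perp\mathcal H$. Its vectors can be taken to have definite particle numbers. Let $p(Q)$ be the largest weight, and let $d(Q)=d_\psi(Q)$ be the distance from $\psi$ to the states that split along $Q$. Then
$$1-p(Q)\le d(Q)^2=2-2\sqrt{p(Q)}\le2\,(1-p(Q)).\tag{2.1}$$

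**Lemma 2.1.**

(a) If $Q$ and $Q'$ commute, then $d(QQ')\le2d(Q)+d(Q')$.

(b) If $\sum_jQ_j=I$ and $\sum_jd(Q_j)^2<1$, then some state splitting along $Q_1,\dots,Q_r$ lies within $(2\sum_jd(Q_j)^2)^{1/2}$ of $\psi$.

(c) $\langle\psi,\hat Q\psi\rangle$ is within $Nd(Q)^2$ of an integer.

*Proof:* (a) Let $\varphi=\chi\circ\chi'$ be a closest state splitting along $Q$. Its weights along $Q'$ are the products of those of $\chi$ and $\chi'$. Its weights along $QQ'$ are those of $\chi$ alone. Hence $d_\varphi(QQ')\le d_\varphi(Q')$, and two triangle inequalities give the claim.

(b) Let $E_j$ project onto the vectors whose $Q_j$-factor is the leading Schmidt vector. The $E_j$ commute, and their product projects onto a single split state. Also $\|\psi-\prod_jE_j\psi\|^2\le\sum_j(1-p(Q_j))$.

(c) Some value of $\hat Q$ has probability at least $p(Q)$. □

### 2.2 The reduced operators

Let $\gamma$ and $\rho$ be the one- and two-particle reduced operators of $\psi$, with traces $N$ and $N(N-1)$. Let $S$ exchange two particles, and define
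$$\sigma=(\gamma\otimes\gamma)(I\pm S),\qquad D=\sqrt\rho-\sqrt\sigma,\qquad k=\begin{cases}\sqrt\gamma&\text{for bosons,}\\ \sqrt{\gamma-\gamma^2}&\text{for fermions.}\end{cases}$$
Then
$$\operatorname{Tr}_2\rho=(N-1)\gamma,\quad \operatorname{Tr}_2\sigma=N\gamma\pm\gamma^2,\quad0\le\sigma\le2\gamma\otimes\gamma,\quad\|D\|_2\le\sqrt3N,\quad k^2\le\gamma.\tag{2.2}$$

For bounded $A$ put $\|A\|_\gamma=\|A\sqrt\gamma\|_2$. The triangle inequality gives $\|\hat A\psi\|\le\sqrt N\|A\|_\gamma$.

An *observable* is a bounded self-adjoint operator $X$ on $\mathcal H$. The variance of $\hat X$ is
$$V(X)=\operatorname{Tr}\gamma X^2+\operatorname{Tr}\rho(X\otimes X)-(\operatorname{Tr}\gamma X)^2 .$$
We shall use the identity
$$\operatorname{Tr}\gamma X\gamma X=\operatorname{Tr}\gamma^2X^2-\tfrac12\|[\gamma,X]\|_2^2.\tag{2.3}$$
For fermions it gives
$$\operatorname{Tr}\gamma X(I-\gamma)X=\|Xk\|_2^2+\tfrac12\|[\gamma,X]\|_2^2.\tag{2.4}$$
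A subscript $\varphi$ marks quantities computed in another state $\varphi$.

**Lemma 2.2.** If $\psi$ splits along $P$, then $[\gamma,P]=0$, $(P^{(1)}-P^{(2)})D=0$, and $V(X)\ge\|[X,P]k\|_2^2$ for every observable $X$.

*Proof:* The number $\hat P$ is sharp. Hence $\gamma$ commutes with $P$, and both $\rho$ and $\sigma$ commute with $P^{(1)}+P^{(2)}$. On the eigenspace $P^{(1)}+P^{(2)}=1$, factorization of expectation values gives $\rho=\sigma$. So $D$ vanishes there, which is the second claim.

Put $B=P^\perp XP$ and $Y=B+B^*$. The vectors $\hat B\psi$ and $\hat B^*\psi$ are the components of $\hat X\psi$ in which $\hat P$ has changed by $-1$ and $+1$. Factorization gives $\|\hat B\psi\|^2=\operatorname{Tr}\gamma B^*(I\pm\gamma)B$, and similarly for $B^*$. Thus
$$V(X)\ge\operatorname{Tr}\gamma Y(I\pm\gamma)Y\ge\|Yk\|_2^2,$$
where (2.4) is used for fermions. Finally, $[X,P]=(I-2P)Y$. □

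## 3 Uniqueness of the non-entangled subgroups

Let $\mathcal H_e=\ker\gamma$ be the space of empty orbitals. Let $\mathcal H_f=\ker(I-\gamma)$ for fermions and $\mathcal H_f=\{0\}$ for bosons. Write $\mathcal H'$ for the orthogonal complement of $\mathcal H_e\oplus\mathcal H_f$.

**Theorem 3.1.** There is a unique decomposition of $\mathcal H'$ by nonzero projections $A_1,\dots,A_q$ such that $\psi$ splits along $P$ iff
$$P=P_e+P_f+\sum_{i\in J}A_i .$$
Here $P_e$ and $P_f$ are arbitrary projections inside $\mathcal H_e$ and $\mathcal H_f$, and $J\subseteq\{1,\dots,q\}$.

*Proof:* If $\psi$ splits along $P$, then $P$ commutes with $\gamma$, so $P=P_e+P_f+P'$ with $P'$ inside $\mathcal H'$. The state contains the Slater determinant of $\mathcal H_f$ as a factor, and that determinant splits along any $P_f$. Hence $\psi$ splits along such a sum iff it splits along $P'$.

Let $\psi$ split along two projections $P',Q'$ inside $\mathcal H'$. Then $V(Q')=0$, so $[Q',P']k=0$ by Lemma 2.2. The range of $k$ is dense in $\mathcal H'$, so $P'$ and $Q'$ commute. By Lemma 2.1(a), these projections form a Boolean algebra. Each nonzero element contains at least one particle, so the algebra is finite. Its atoms are the $A_i$. □

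Thus $\psi$ is the product of a Slater determinant and of uniquely determined indecomposable factors. Apart from empty orbitals and the regrouping of factors, the non-uniqueness observed in [2] comes only from completely filled orbitals.

# Part II: Almost non-entangled states

## 4 A quadratic form on the one-particle observables

### 4.1 Definition and continuity

Define
$$F(X)=\|(X^{(1)}-X^{(2)})D\|_2^2+\|[\gamma,X]\|_2^2+\|[k,X]\|_2^2+V(X).\tag{4.1}$$
This form depends only on $\rho$. By (2.2), $F(X)\le36N\|X\|_\gamma^2$.

**Lemma 4.1.** If $\|\psi-\varphi\|\le\varepsilon$, then $\|\gamma-\gamma_\varphi\|_1\le2N\varepsilon$. Each of $\sqrt\rho$, $\sqrt\sigma$, $k$ differs from its counterpart in $\varphi$ by at most $4N\varepsilon$ in Hilbert–Schmidt norm.

*Proof:* The first bound follows from contractivity of the partial trace. For the others we use the Araki–Yamagami inequality [4]: $\||A|-|B|\|_2\le\sqrt2\|A-B\|_2$ for Hilbert–Schmidt operators.

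Regard each state as an operator between one (or two) particles and the rest. This gives the bounds $\sqrt{2N}\varepsilon$ for $\sqrt\gamma$ and $\sqrt2N\varepsilon$ for $\sqrt\rho$. The formula $\sqrt\sigma=2^{-1/2}(\sqrt\gamma\otimes\sqrt\gamma)(I\pm S)$ then gives $4N\varepsilon$.

For fermions, $k=|B_\psi\sqrt\gamma|$, where $B_\psi v=a^\dagger(v)\psi$. Since $\|B_\psi\|\le1$ and $\|B_\psi-B_\varphi\|\le\varepsilon$, we get $\|k-k_\varphi\|_2\le(2+\sqrt2)\sqrt N\varepsilon$. □

**Definition 4.1.** A projection $P$ is an *$\varepsilon$-cut* of $\rho$ if some state $\psi$ with two-particle operator $\rho$ lies within $\varepsilon$ of a state $\varphi$ that splits along $P$ with at least one particle in $P\mathcal H$.

**Lemma 4.2.** An $\varepsilon$-cut satisfies $\|P\|_\gamma^2\ge1-\varepsilon^2$ and $F(P)^{1/2}\le15N\varepsilon$. For every observable $X$,
$$\|[X,kP]\|_2,\ \|[X,kP^\perp]\|_2\ \le\ 2F(X)^{1/2}+6N\varepsilon\|X\|.\tag{4.2}$$

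*Proof:* In $\psi$, the event $\hat P\ge1$ has probability at least $1-\varepsilon^2$. By Lemmas 2.2 and 4.1, the square roots of the four terms of $F(P)$ are at most $8N\varepsilon$, $2N\varepsilon$, $4N\varepsilon$ and $N\varepsilon$.

Next, $V_\varphi(X)^{1/2}\le V(X)^{1/2}+2N\varepsilon\|X\|$ and $\|[X,P]\|\le\|X\|$. The same two lemmas therefore give
$$\|[X,P]k\|_2\le V(X)^{1/2}+6N\varepsilon\|X\|.$$
Now use $[X,Pk]=[X,P]k+P[X,k]$ and take adjoints. The argument is symmetric in $P$ and $P^\perp$. □

### 4.2 Observables for which $F$ is small

Left and right multiplication by an observable $X$ commute on the Hilbert–Schmidt operators. So for each such operator $B$ there is a finite measure $\nu$ with
$$\|u(X)Bv(X)\|_2^2=\int|u(x)v(y)|^2d\nu,\qquad\|[u(X),B]\|_2^2=\int|u(x)-u(y)|^2d\nu.\tag{4.3}$$

Let $\mu(J)=\operatorname{Tr}\gamma\,1_J(X)$, a measure of total mass $N$. Let $T(X)$ be the set of quantiles
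$$t_i=\inf\{t:\mu((-\infty,t])\ge i/2\},\qquad1\le i\le2N-1 .$$
Obtain $X'$ from $X$ by moving each spectral value to a nearest point of $T(X)$.

**Lemma 4.3.** $\|X'\|\le\sqrt2\|X\|_\gamma$ and $\|X-X'\|_\gamma^2\le32N\,F(X)$.

*Proof:* Both closed half-lines ending at $t_i$ have mass at least $1/2$. Hence $t_i^2\le2\|X\|_\gamma^2$.

Each component $J$ of $\mathbb R\setminus T(X)$ has mass at most $1/2$. Put $u_J=\operatorname{dist}(\cdot,T(X))\,1_J$, $f=u_J(X)$ and $Q=1_J(X)$. Then
$$\|(f\otimes Q^\perp)\sqrt\sigma\|_2^2=(N-\mu(J))\|f\|_\gamma^2\pm\|Q^\perp\gamma f\|_2^2,\qquad\|(f\otimes Q^\perp)\sqrt\rho\|_2^2\le(N-1)\|f\|_\gamma^2 .$$
Since $\sqrt{N-1/2}-\sqrt{N-1}\ge1/(4\sqrt N)$, the triangle inequality gives
$$\|f\|_\gamma^2\le32N\left(\|(f\otimes Q^\perp)D\|_2^2+\|Q^\perp\gamma f\|_2^2\right).$$
Now sum over $J$. We have $\sum_Ju_J(x)^2\,1_{J^c}(y)\le(x-y)^2$, because an endpoint of $J$ separates $x\in J$ from $y\notin J$. By the spectral theorem and (4.3), the two sums on the right are bounded by the first two terms of (4.1). The left sides sum to $\|X-X'\|_\gamma^2$. □

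**Lemma 4.4.** Suppose that observables $X_1,\dots,X_n$ satisfy $\operatorname{Re}\operatorname{Tr}\gamma X_iX_l=\delta_{il}$ and $F(X_i)\le1/(32N)$. Then $n\le150N^2$.

*Proof:* Put $R=\sum_iX_i\otimes X_i$. The number $\operatorname{Tr}R^2(\gamma\otimes\gamma)=\sum_{i,l}(\operatorname{Tr}\gamma X_iX_l)^2$ is real. It is at most $n$, because $\operatorname{Re}(z^2)\le(\operatorname{Re}z)^2$. Consequently
$$\|R\sqrt\sigma\|_2\le\sqrt{2n},\qquad\sum_i\operatorname{Tr}\gamma X_i\gamma X_i=\operatorname{Tr}R(\gamma\otimes\gamma)S\le N\sqrt n .$$
Let $X=X_i$. In the Hilbert–Schmidt product, (2.2) gives
$$2\operatorname{Re}\langle X^{(1)}\sqrt\sigma,X^{(1)}D\rangle=\operatorname{Tr}(X^2\otimes I)(\rho-\sigma-D^2)\le-1+\operatorname{Tr}\gamma^2X^2 .$$
Replacing $X^{(1)}D$ by $X^{(2)}D$ changes the inner product by at most $\sqrt{2NF(X)}\le1/4$. Using (2.3), we obtain
$$-\operatorname{Re}\langle X^{(1)}\sqrt\sigma,X^{(2)}D\rangle\ge0.246-\tfrac12\operatorname{Tr}\gamma X\gamma X .$$
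The left sides sum to $-\operatorname{Re}\langle R\sqrt\sigma,D\rangle\le\sqrt6N\sqrt n$. Hence $0.246\,n\le(\sqrt6+\frac12)N\sqrt n$. □

## 5 Constructing the subspaces

From now on, $O(\varepsilon)$ denotes a quantity of modulus at most $N^b\varepsilon$ for some absolute constant $b$, and similarly for $O(\varepsilon^2)$. We assume $0<\varepsilon\le N^{-c}$, with $c$ a sufficiently large absolute constant.

### 5.1 The procedure

Fix
$$s=10^{-5}N^{-6},\qquad\kappa=10^{-7}N^{-7},\qquad\tau=(30N\varepsilon/\kappa)^2 .$$
Complete the observables, modulo null elements, to a real Hilbert space with norm $\|\cdot\|_\gamma$. There $F$ is the form of a bounded positive operator. Let $\mathcal L_0$ be its spectral subspace for $[0,\tau]$.

Since $2\tau\le1/(32N)$, Lemma 4.4 and the density of the observables give $\dim\mathcal L_0\le150N^2$. By Lemma 4.2, every $\varepsilon$-cut is within $\kappa/2$ of $\mathcal L_0$. Approximate an orthonormal basis of $\mathcal L_0$ closely enough by observables. Their span $\mathcal L$ satisfies
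$$\dim\mathcal L\le150N^2,\qquad F\le2\tau\|\cdot\|_\gamma^2\ \text{ on }\mathcal L,\qquad\operatorname{dist}_\gamma(P,\mathcal L)\le\kappa\ \text{ for every }\varepsilon\text{-cut }P.\tag{5.1}$$
The approximation is uniform over cuts because $\|P\|_\gamma\le\sqrt N$. It is unnecessary if $\dim\mathcal H<\infty$.

Now proceed as follows.

1. Draw a standard Gaussian vector $X$ in $\mathcal L$.
2. Divide $T(X)$ into clusters by cutting at every gap longer than $s$.
3. Let $Q_a$ be the spectral projection of $X'$ for the $a$-th cluster.

There are fewer than $2N$ projections $Q_a$, and their sum is $I$. Each cluster has diameter at most $2Ns$. Choose a point $c_a$ in each.

### 5.2 All cuts are resolved at once

**Theorem 5.1.** With probability at least $2/3$, the following hold for all $a$ and all $\varepsilon$-cuts $P$:
$$\|[Q_a,\gamma]\|_2+\|[Q_a,k]\|_2=O(\varepsilon),\tag{5.2}$$
$$\min\left(\|PkQ_a\|_2,\ \|P^\perp kQ_a\|_2\right)=O(\varepsilon).\tag{5.3}$$

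*Proof:* By Markov's inequality, $\|X\|_\gamma\le25N$ except with probability $0.24$. All estimates below are made on this event. By (5.1) and Lemma 4.3, we have $\|X'\|\le36N$, while $\|X-X'\|_\gamma$ and $F(X')^{1/2}$ are $O(\varepsilon)$.

Different clusters are more than $s$ apart. So (4.3) gives $\|[Q_a,B]\|_2\le s^{-1}\|[X',B]\|_2$, which proves (5.2).

For an $\varepsilon$-cut $P$ put
$$Z_1=kPQ_a,\qquad Z_0=kP^\perp Q_a .$$
Since $\|[k,P]\|_2=O(\varepsilon)$, it suffices to show that one of these has norm $O(\varepsilon)$. For the same reason,
$$\|(P-x)Z_x\|_2=O(\varepsilon)\qquad(x=0,1).\tag{5.4}$$

Let $A$ be any observable with $F(A)^{1/2}=O(\varepsilon)$. Then $\|(A-A')Z_x\|_2\le\|A-A'\|_\gamma=O(\varepsilon)$. Lemma 4.3 therefore gives, for real $t$,
$$\|AZ_x\|_2\le\sqrt2\|A\|_\gamma\|Z_x\|_2+O(\varepsilon),\tag{5.5}$$
$$\|(A-t)Z_x\|_2\ge\operatorname{dist}(t,T(A))\,\|Z_x\|_2-O(\varepsilon).\tag{5.6}$$
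Also, (4.2) lets us move $X'$ through $kP$ or $kP^\perp$ onto $Q_a$. This gives
$$\|(X-c_a)Z_x\|_2\le2Ns\|Z_x\|_2+O(\varepsilon).\tag{5.7}$$

*Step 1: a fixed cut.* Let $Y_P$ be the orthogonal projection of $P$ onto $\mathcal L$, and put $W=P-Y_P$. Then $\frac12\le\|Y_P\|_\gamma\le\sqrt N$, $\|W\|_\gamma\le\kappa$ and $F(W)^{1/2}=O(\varepsilon)$.

Write $X=X_0+\zeta Y_P$ with $X_0$ orthogonal to $Y_P$. The Gaussian variable $\zeta$ is independent of $X_0$, and its density is at most $\sqrt N$. On our event, $|\zeta|\le50N$ and $F(X_0)^{1/2}=O(\varepsilon)$. We have
$$X_0-(c_a-x\zeta)=(X-c_a)-\zeta(P-x)+\zeta W .$$
Apply this to $Z_x$, and use (5.4)–(5.7) with $\sqrt2|\zeta|\kappa\le s$. The result is
$$\operatorname{dist}(c_a-x\zeta,T(X_0))\,\|Z_x\|_2\le(2N+1)s\,\|Z_x\|_2+O(\varepsilon).$$
Thus $\|Z_x\|_2=O(\varepsilon)$ whenever this distance exceeds $3Ns$.

If the distance is at most $3Ns$ for both $x=0$ and $x=1$, then $\zeta$ is within $6Ns$ of the difference set $T(X_0)-T(X_0)$. This exceptional event does not involve $a$. The difference set has at most $4N^2$ points, so conditioning on $X_0$ bounds the probability by $48N^{7/2}s$.

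*Step 2: all cuts.* The vectors $Y_P$ form a bounded subset of $\mathcal L$. Choose cuts $B_1,\dots,B_l$ such that the $Y_{B_i}$ form a basis of the span of this subset, with determinant exceeding half the supremum over such bases. By Cramer's rule, every cut has
$$Y_P=\sum_i\alpha_iY_{B_i},\qquad|\alpha_i|\le2 .$$
This choice is independent of $X$, and $l\le150N^2$.

Apply Step 1 to each $B_i$. The total failure probability is at most $0.24+7200N^{11/2}s<1/3$. In case of success there are $x_{ia}\in\{0,1\}$ with $\|k(B_i-x_{ia})Q_a\|_2=O(\varepsilon)$.

Now let $P$ be any cut. We have
$$(B_i-x_{ia})Z_1=[B_i,kP]Q_a+\big(Pk+[k,P]\big)(B_i-x_{ia})Q_a ,$$
which has norm $O(\varepsilon)$ by (4.2). The same holds for $Z_0$.

Put $y=\sum_i\alpha_ix_{ia}$ and $U=P-\sum_i\alpha_iB_i$. Then $F(U)^{1/2}=O(\varepsilon)$ and $\sqrt2\|U\|_\gamma\le\sqrt2(1+2l)\kappa\le1/4$. From (5.4) and (5.5),
$$|x-y|\,\|Z_x\|_2\le\tfrac14\|Z_x\|_2+O(\varepsilon)\qquad(x=0,1).$$
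One of $|y|$ and $|1-y|$ is at least $1/2$. This proves (5.3). □

## 6 From subspaces to states

Closeness of projections will be measured by the seminorm
$$g(Y)=\left(\|Yk\|_2^2+\|[\gamma,Y]\|_2^2\right)^{1/2}.$$
It ignores rotations among empty orbitals or among filled fermion orbitals, as Theorem 3.1 requires.

**Lemma 6.1.** Every observable satisfies $V(Y)\le12N\,g(Y)^2$.

*Proof:* For bosons, use $\|\hat Y\psi\|\le\sqrt N\|Yk\|_2$.

For fermions, let $e_i$ be the orthonormal eigenvectors of $\gamma$ with eigenvalue above $1/2$. There are fewer than $2N$ of them. Let $\Pi$ project onto their span. Then
$$\hat Y-\operatorname{Tr}Y\Pi=\widehat{Y\Pi^\perp}-\sum_ia(e_i)a^\dagger(Ye_i).$$
Applied to $\psi$, the first term has norm at most $\sqrt N\|Y\Pi^\perp\|_\gamma\le\sqrt{2N}g(Y)$. By (2.4), the second has norm at most
$$\sqrt{2N}\Big(\sum_i\langle Ye_i,(I-\gamma)Ye_i\rangle\Big)^{1/2}\le2\sqrt N\,g(Y).$$
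Finally, $(2+\sqrt2)^2<12$. □

Consider two copies of a state, forming a $2N$-particle state $\Psi$ over $\mathcal H\otimes\mathbb C^2$. Let $e$ project onto $(1,-1)/\sqrt2$, and put
$$H_Q=\widehat{Q\otimes e},\qquad\Sigma_Q=e^{i\pi H_Q}.$$
The operator $\Sigma_Q$ exchanges the modes of $Q\mathcal H$ between the copies. The Schmidt decomposition gives $w(Q):=\langle\Psi,\Sigma_Q\Psi\rangle=\sum_\alpha\epsilon_\alpha p_\alpha^2$, with signs $\epsilon_\alpha$ due to reordering fermions. Hence
$$1-p(Q)\le1-|w(Q)|\le2\,(1-p(Q)).\tag{6.1}$$

**Lemma 6.2.** If $\varphi$ splits along $P$, then $d_\varphi(Q)\le16\sqrt N\,g_\varphi(Q-P)$ for every projection $Q$.

*Proof:* Let $\Phi$ be two copies of $\varphi$, and put $\Phi_t=e^{itH_P}\Phi$. Since $[\gamma_\varphi,P]=0$, each $\Phi_t$ has one-particle operator $\gamma_\varphi\otimes I$. So $H_Q-H_P$ has a constant mean $h$ in $\Phi_t$. By Lemma 6.1, its standard deviation is at most $\sqrt{24N}\,g_\varphi(Q-P)$.

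Differentiating $e^{ith}e^{-itH_Q}\Phi_t$ and integrating over $[0,\pi]$ gives
$$\|\Sigma_Q\Phi-e^{i\pi h}\Sigma_P\Phi\|\le\pi\sqrt{24N}\,g_\varphi(Q-P).$$
By (6.1), $\Sigma_P\Phi$ is $\Phi$ up to sign. By (2.1) and (6.1),
$$d_\varphi(Q)^2\le2-2|w_\varphi(Q)|\le24\pi^2N\,g_\varphi(Q-P)^2.\qquad\square$$

## 7 The main theorem

We can now define the *cells*. For bosons they are the $Q_a$.

For fermions, put $\gamma_a=Q_a\gamma Q_a$ and $\eta=N^b\varepsilon^2$, with an absolute $b$ fixed in the proof below. For each $a$, choose an orthonormal eigenbasis of the spectral subspace of $\gamma_a$ for $[1-\eta,1]$. Call these vectors *filled orbitals*, and let $R_a$ be $Q_a$ minus their projections. The cells are the $R_a$ and the projections onto the individual filled orbitals. The number $f$ of filled orbitals satisfies $f(1-\eta)\le N$, so $f\le N$.

In both cases there are fewer than $3N$ cells, and their sum is $I$. In finite dimension they are obtained by diagonalizing matrices of size at most $(\dim\mathcal H)^2$.

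**Theorem 7.1.** There is an absolute constant $c$ with the following property. Let $\rho$ be the two-particle operator of a pure state of $N$ identical bosons or fermions, and let $0<\varepsilon\le N^{-c}$. With probability at least $2/3$, the cells constructed from $\rho$ and $\varepsilon$ satisfy the following.

For every pure state $\psi$ with two-particle operator $\rho$, there is one state $\varphi_*$ with
$$\|\psi-\varphi_*\|\le N^c\varepsilon$$
that reproduces all nearby factorizations. That is, let any $\varphi$ with $\|\psi-\varphi\|\le\varepsilon$ split along $P_1,\dots,P_r$ with type $(M_1,\dots,M_r)$, all $M_j\ge1$. Then the cells can be divided into $r$ groups, with sums $G_1,\dots,G_r$, such that

1. $\varphi_*$ splits along $G_1,\dots,G_r$ with the same type;
2. $g(P_j-G_j)\le N^c\varepsilon$ for every $j$.

*Proof:* Assume (5.2) and (5.3), and fix $\psi$ and $\varphi$. Each $P_j$ is an $\varepsilon$-cut. By Lemmas 4.1 and 6.2, any projection $Q$ satisfies
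$$g(Q-P_j)=O(\varepsilon)\ \Longrightarrow\ d(Q)=O(\varepsilon).\tag{7.1}$$

*Grouping.* Let $j(a)$ maximize $\|P_jkQ_a\|_2$. For $j\ne j(a)$,
$$\|P_jkQ_a\|_2\le\|P_{j(a)}kQ_a\|_2\le\|P_j^\perp kQ_a\|_2 .$$
So the left side is $O(\varepsilon)$ by (5.3). Put $K_j=\sum_{a:\,j(a)=j}Q_a$. Then
$$P_jk-kK_j=P_jkK_j^\perp-P_j^\perp kK_j$$
has norm $O(\varepsilon)$. Together with (5.2) and $\|[\gamma,P_j]\|_2=O(\varepsilon)$, this gives $g(K_j-P_j)=O(\varepsilon)$.

We next construct sums of cells $G_j$, adding up to $I$, with
$$g(G_j-P_j)=O(\varepsilon),\qquad\operatorname{Tr}\gamma G_j=M_j+O(\varepsilon).\tag{7.2}$$

*Bosons.* Take $G_j=K_j$, and use $|\operatorname{Tr}\gamma(K_j-P_j)|\le\sqrt N\,g(K_j-P_j)$.

*Fermions.* Here the filled orbitals may need to be redistributed. Put $L_j=\sum_{a:\,j(a)=j}R_a$. By the definition of $R_a$,
$$\eta\,\gamma_aR_a\le\gamma_a-\gamma_a^2=Q_ak^2Q_a+Q_a\gamma Q_a^\perp\gamma Q_a .$$
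For $j=j(a)$ it follows that
$$\eta\operatorname{Tr}\gamma_aR_aP_j^\perp\le\|P_j^\perp Q_ak\|_2^2+\|[Q_a,\gamma]\|_2^2=O(\varepsilon^2).$$
The last bound does not involve $\eta$. Fix $b$ so large that $\sum_a\operatorname{Tr}\gamma_aR_aP_{j(a)}^\perp\le1/8$.

Since $\gamma=k^2+\gamma^2$, (5.2) and Hölder's inequality give $\|[Q_a,\gamma]\|_1=O(\varepsilon)$. Hence $\|\gamma-\sum_a\gamma_a\|_1=O(\varepsilon)$, and
$$\operatorname{Tr}\gamma L_j\le\sum_a\operatorname{Tr}\gamma_aP_j+\tfrac18\le M_j+\tfrac14 .$$

A filled orbital $v$ has $\langle v,\gamma v\rangle\ge1-\eta$, which implies $g(|v\rangle\langle v|)^2\le3\eta$. Adding or removing filled orbitals therefore changes a projection by $O(\varepsilon)$ in the seminorm $g$. In particular, $g(L_j-P_j)=O(\varepsilon)$.

By (7.1) and Lemma 2.1(c), $\operatorname{Tr}\gamma L_j$ is within $O(\varepsilon)$ of an integer $m_j$, and necessarily $m_j\le M_j$. From $\operatorname{Tr}\gamma=N$ we get $\sum_jm_j+f=N$. We may thus distribute all the filled orbitals by adding exactly $M_j-m_j$ of them to $L_j$. The resulting $G_j$ satisfy (7.2).

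*One state for all factorizations.* Keep $\psi$ fixed and let $\varphi$ and its splittings vary. The resulting $G_j$ generate a Boolean algebra $\mathcal B$ of sums of cells.

Each atom $A$ of $\mathcal B$ is a product of fewer than $3N$ of the $G_j$. Indeed, for each cell outside $A$, one can choose a group that contains $A$ and excludes that cell. Iterating Lemma 2.1(a), with $Q'$ the accumulated product, gives $d(A)=O(\varepsilon)$.

Lemma 2.1(b) now supplies a state $\varphi_*$, within $O(\varepsilon)$ of $\psi$, that splits along all the atoms. Its particle number in $G_j$ is an integer. By (7.2) and Lemma 4.1, this integer is $M_j$. □

# Part III: Consequences and limitations

## 8 Deciding whether a state is almost non-entangled

### 8.1 A finite criterion

Assume that the construction has succeeded. Fix $1\le M<N$, and let $\Delta_M$ be the distance from $\psi$ to the non-entangled states of type $(M,N-M)$. Let $p_M$ be the largest Schmidt weight with $M$ particles in $Q\mathcal H$, as $Q$ ranges over the finitely many sums of cells.

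**Corollary 8.1.** If $\Delta_M<\varepsilon$, then $1-p_M\le N^{2c}\varepsilon^2$. Conversely, if $p_M>0$, then $\Delta_M^2\le2(1-p_M)$.

*Proof:* For the first claim, use the overlap of $\psi$ with $\varphi_*$. For the second, use the Schmidt term attaining $p_M$. □

One need not examine all sums of cells separately. The hidden-cut method of Bouland, Giurgica-Tiron and Wright [5] can be applied to the cells.

**Corollary 8.2.** Given the cells and at most $\varepsilon^{-2}$ copies of $\psi$, one can find, with probability at least $0.9$, a grouping of the cells with two properties. The state $\psi$ is within $O(\varepsilon)$ of a state splitting along the groups, and every $G_j$ of Theorem 7.1 is a sum of groups. The only computation is linear algebra over $\mathbb F_2$.

*Proof:* The operators $\Sigma_C$ of the cells commute, and $\Sigma_Q=\prod_{C\le Q}\Sigma_C$. In one trial, measure them on two independent pairs of copies. Say that $Q$ fails if its two outcomes differ. This has probability $(1-w(Q)^2)/2$, which lies between $d(Q)^2/4$ and $2d(Q)^2$ by (2.1) and (6.1).

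Let $\delta=N^{b'}\varepsilon\ge\varepsilon$ bound $d$ on the atoms of $\mathcal B$, and perform $t=\lfloor1/(100N\delta^2)\rfloor$ trials. With probability at least $0.94$, no atom ever fails. Except with probability $2^{3N}e^{-3N-3}<0.01$, every sum that never fails has $d(Q)^2\le12(N+1)/t=O(\varepsilon^2)$.

The sums that never fail form the solution space of a linear system over $\mathbb F_2$. Output the atoms of the Boolean algebra generated by a basis of this space. Lemma 2.1(a) and (b) conclude the proof. □

### 8.2 What the reduced operators cannot do

*Example 1: one-particle data do not suffice.* The four-fermion state
$$\tfrac12(e_1\circ e_2+e_3\circ e_4)\circ(e_5\circ e_6+e_7\circ e_8)$$
on $\mathbb C^8$ has $\gamma=I/2$, and so do all its orbital rotations. Their splitting projections range over all projections of rank four, and here $g=\frac12\|\cdot\|_2$. For small $\varepsilon$, a bounded number of cells depending only on $\gamma$ and $\varepsilon$ cannot approximate them all.

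*Example 2: the last step needs more than $\rho$.* Let $\alpha_0,\alpha_1,\beta_0,\beta_1$ be Slater determinants of $L\ge3$ fermions on mutually orthogonal subspaces, and put
$$\psi_\theta=\tfrac12\left(\alpha_0\circ\beta_0+\alpha_0\circ\beta_1+\alpha_1\circ\beta_0+e^{i\theta}\alpha_1\circ\beta_1\right).$$
No reduced operator of order below $L$ depends on $\theta$ (compare Theorem 3 of [6]). Yet $\psi_0$ splits along the span of the $\alpha$-orbitals, whereas $\psi_\pi$ has two equal Schmidt weights there. So $\rho$ locates the candidate subspaces but cannot, in general, decide which of them carry factors.

### 8.3 A comment on related work

The closest constructive result known to us is that of Heo, Shin and Oh [6]. They learn states that are exact products of fermion blocks, each block being a superposition of Fock states with disjoint occupied sets. For blocks of at most $L$ particles, they use reduced operators up to order $L$, at cost $(\dim\mathcal H)^{O(L)}$. They also reconstruct the factors, which we do not. Theorem 7.1 uses order two only, and it allows arbitrary blocks, approximate products, bosons and infinite dimension. Witnesses for entanglement that persists in every mode basis were given in [7].

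Several ingredients have earlier sources.

- The vanishing of mixed blocks of $\rho-\sigma$ is the familiar additivity of cumulants [8].
- Particle-number fluctuations have long been used to partition electron distributions [9].
- Theorem 3.1 is akin to the quantum Darmois–Skitovich theorems [10,11], in which only Gaussian states stay factorized under mode mixing.
- Lemma 4.3 adapts the step-function approximation used for graphs in [12].
- Diagonalizing a random element of an approximate commutant is a known block-diagonalization method [13].
- The basis in Step 2 of Theorem 5.1 is a barycentric spanner [14].

## 9 Conclusions

The subspaces in the criterion of [1] are unique up to regrouping and to rotations among empty or filled orbitals. They are stable under perturbations of the state, and they can be assembled from fewer than $3N$ cells computed from the two-particle operator. The loss is polynomial in $N$ and independent of the one-particle dimension. The exponent $c$ produced by the proof is large, and we have not determined the best dependence on $N$.
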